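# The complete pendulum cascade, exact duality and fans in the 3-rotor problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pendulum orbits of three coupled rotors change stability infinitely often as the energy $E$ approaches $4g$ from either side. From computations at the first few transitions, Krishnaswami and Yadav proposed that the bifurcations are all forward, obey an asymptotic libration-rotation duality and produce fans of stability indices. We prove these statements and sharpen them. We determine every stability transition at every energy. Each one, from the first onward, is a nondegenerate forward bifurcation, and pendula are nonlinearly stable in every window of the cascade. The duality is exact: near $4g$, a single convergent series gives the bifurcation energies on both sides. The missing duals of librational period doublings are period quadruplings, and each such doubling produces a second, previously unreported family of orbits. Finally, we obtain all seven fans in closed form, with an error estimate.

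> Bifurcation cascades at a saddle are usually studied by computing their first few members or by approximating their tails. Neither approach proves what happens throughout the cascade. For three rotors, the cascade is governed by one quadratic and one quartic form on the solutions of a Lamé equation. Their signs can be found by hand, and these signs settle all the bifurcations at once.

## I. Introduction

The 3-rotor problem describes three equal masses on a circle with attractive cosine interactions [2]. In its *pendulum* solutions, two rotors stay together. Pendula librate for $E<4g$ and rotate for $E>4g$, and their stability transitions accumulate at $4g$ from both sides.

Krishnaswami and Yadav [1] located the first few transitions numerically and followed the orbits born there. They found forward fork-like bifurcations, estimated scaling constants, and observed a duality and five fans. They predicted two more fans and conjectured a slope rule for period doublings. They also asked for an explanation of the duality, for its missing partners and for formulas for the fans.

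We answer these questions and prove the bifurcation picture without restricting to the tail of the cascade. No numerical integration is used. The decimals below are values of closed expressions or are quoted from [1].

## II. Formulation of the problem

Set the masses, the radius and $g$ equal to one, and write $x,\varphi$ for the angles $\alpha_1,\alpha_2$ of [1]. The relative energy is
$$E=\dot x^2+\tfrac13\dot\varphi^2+3-\cos2x-2\cos x\cos\varphi .$$
With $v=\dot x$, $u=1+\cos\varphi$ and $h=\frac13\dot\varphi^2+4-2u$, this becomes
$$E=h+v^2+1-\cos 2x+2(u-1)(1-\cos x)=h+v^2+Qx^2-Rx^4+O(x^6),\tag{1}$$
where $Q=1+u$ and $R=(7+u)/12$.

*Pendula.* These have $x\equiv0$. Take $\varphi(0)=0$ and put $\varepsilon=E-4$. Then
$$\dot\varphi^2=3W,\qquad W=\varepsilon+2u,\qquad u=2\,\mathrm{dn}^2(\sqrt3\,t,k),\qquad k^2=E/4 .$$
The function $u$ is even, has least period $T(E)$ and decreases on $[0,T/2]$. The pendulum has period $2T$ in libration and $T$ in rotation. A star denotes a value at $t=T/2$. Primes on $T$ and on traces denote $E$-derivatives.

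*Transverse perturbations.* These satisfy
$$\mathcal Ly\equiv\ddot y+Qy=0,\tag{2}$$
a Lamé equation of degree $\nu=(\sqrt{33}-3)/6\in(0,1)$. Let $y_e,y_o$ be the solutions with initial data $(1,0)$ and $(0,1)$. Let $A,B,C,D$ be the values of $y_e,y_o,\dot y_e,\dot y_o$ at $T/2$. The trace $\Delta$ of the period-$T$ matrix $N$ satisfies [11]
$$\Delta=2y_e(T)=2(AD+BC),\qquad \Delta-2=4BC,\qquad\Delta+2=4AD.\tag{3}$$
The stability index $\operatorname{tr}M$ of [1] equals $\Delta^2$ in libration and $2+\Delta$ in rotation.

Write $(y,\dot y)=r(\sin\theta,\cos\theta)$. Let $\Theta_e,\Theta_o$ be the gains of $\theta$ over $[0,T/2]$ for $y_e,y_o$. They are positive and differ by less than $\pi/2$. By (3), $\Delta^2-4$ has the sign of $-\sin2\Theta_e\sin2\Theta_o$. We call $E$ an *even edge of order $m$* if $\Theta_e=m\pi/2$, and an *odd edge of order $m$* if $\Theta_o=m\pi/2$. At an edge, $\Delta=2(-1)^m$.

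*Comparison with earlier work.* Churchill, Pecelli and Rod [3] gave conditions for infinitely many stability transitions. Brack [4] derived scaling constants for the Hénon-Heiles cascade. Fedotkin, Magner and Brack [5] obtained its asymptotic traces and fans by a frozen-motion approximation. Volkmer [6] proved the leading asymptotics of the Lamé discriminant as $k\to1$, with error bounds. The leading-order return map near a saddle-center loop is due to Lerman [7], Mielke, Holmes and O'Reilly [8] and Grotta Ragazzo [9].

Those results describe the approach to the saddle energy. Theorems 1 and 3 below hold for every member of the cascade, and Theorem 2 replaces a leading term by a convergent expansion. Theorem 4 applies the map of [7–9] and is a rigorous 3-rotor counterpart of [5] that also covers period doublings.

## III. Summary of results

Superscripts $\ell,r$ denote libration and rotation. Subscripts $e,o,z$ denote even edges, odd edges and zeros of $\Delta$.

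**Theorem 1 (all transitions).** *There is exactly one edge of each parity for every order $m\ge2$ in libration and every order $m\ge1$ in rotation, and there are no other edges. The edges and the zeros of $\Delta$ are ordered as*
$$\tfrac{11}3<E^\ell_{1,z}<E^\ell_{2,e}<E^\ell_{2,o}<E^\ell_{2,z}<E^\ell_{3,e}<\cdots\uparrow4,$$
$$E^r_{0,z}>E^r_{1,e}>E^r_{1,o}>E^r_{1,z}>E^r_{2,e}>\cdots\downarrow4,$$
*with $E^r_{1,e}<6$ and $E^r_{1,o}<32/7$. At all these energies $\Delta'\ne0$. Moreover, $|\Delta|>2$ precisely between two edges of the same order.*

The isochronous (IS) and period-doubling (PD) labels of [1] translate as follows.

| | even edge | odd edge | zero of $\Delta$ |
|---|---|---|---|
| libration | $\mathrm{IS}^\ell_{2m-3}$ | $\mathrm{IS}^\ell_{2m-2}$ | $\mathrm{PD}^\ell_m$ |
| rotation, $m$ even | $\mathrm{IS}^r_{m-1}$ | $\mathrm{IS}^r_{m}$ | not listed |
| rotation, $m$ odd | $\mathrm{PD}^r_{m}$ | $\mathrm{PD}^r_{m+1}$ | not listed |

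For $\gamma$ near $\gamma_0=1/\sqrt3$, define the principal values
$$\hat\beta(\gamma)=\arg\frac{\Gamma(1+i\gamma)\Gamma(i\gamma)}{\Gamma(1+\nu+i\gamma)\Gamma(i\gamma-\nu)},\qquad \hat\chi(\gamma)=\arctan\frac{\sin\pi\nu}{\sinh\pi\gamma}.$$
Their values at $\gamma_0$ are $\beta_0\approx0.86126$ and $\chi_0\approx0.32053$. Put $\Phi_e=\hat\beta+\hat\chi$, $\Phi_o=\hat\beta-\hat\chi$, $\Phi_z=\hat\beta-\pi/2$ and
$$d_{m,j}=64\exp\big[-\sqrt3\,(m\pi-\Phi_j(\gamma_0))\big],\qquad j\in\{e,o,z\}.$$

**Theorem 2 (exact duality).** *There are functions $\omega,\beta,\chi,q$, real-analytic at $\varepsilon=0$, such that for small $\varepsilon\neq0$ of either sign*
$$\Delta=\frac{2\cos\big(\omega\ln(1/|q|)+\beta\big)}{\cos\chi}.\tag{4}$$
*For each $j$ there is a function $G_j(X,Y)$, analytic and vanishing at the origin, such that for large $m$ and $d=d_{m,j}$*
$$E^r_{m,j}-4=d\,e^{G_j(d,\;d\ln d)},\qquad 4-E^\ell_{m,j}=d\,e^{G_j(-d,\;-d\ln d)}.\tag{5}$$
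*Its leading terms are*
$$G_j(\pm d,\pm d\ln d)=\pm d\Big[\tfrac18-\tfrac3{16}\Big(\ln\frac{64}d+\frac{d\Phi_j}{d\gamma}(\gamma_0)\Big)\Big]+O(d^2\ln^2d).\tag{6}$$

The scaling constants $e^{\sqrt3\pi}$ and $e^{2\sqrt3\pi}$ of [1] follow at once. So does the sharper duality
$$(4-E^\ell_{m,j})(E^r_{m,j}-4)=d^2\,[1+O(d^2\ln^2d)].$$
The dual of $\mathrm{PD}^\ell_m$ is $E^r_{m,z}$, where the rotational pendulum has multipliers $\pm i$ and does not change stability. The bifurcations $\mathrm{PD}^r_{1,2}$ have no duals because libration has no edges of order one.

**Theorem 3 (all bifurcations are forward).**

*(a) At every edge $E_b$, exactly one family of periodic orbits branches off with the period of the pendulum (IS) or twice that period (PD), up to $x\to-x$. In terms of its transverse amplitude $a$, it has $E=E_b+ca^2+O(a^4)$ with $c>0$. The ratio of the slope of $\operatorname{tr}M(E)$ on this family to that on the pendulum is $-2$ at each IS and $8$ at each $\mathrm{PD}^r$.*

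*(b) At every $E^\ell_{m,z}$ and $E^r_{m,z}$ with $m\ge1$, at least two families of limiting period $4T$ branch off. They are unrelated by symmetry, and both have $E=E_b+ca^2+O(a^4)$ with $c>0$.*

*(c) If $11/3\le E\le32/7$, $E\neq4$ and $|\Delta|<2$, the pendulum is orbitally stable on its energy surface. This covers every stable window except the lowest and the highest. In those two, the same holds apart from isolated energies.*

Part (a) includes the slope conjecture of [1]. Part (b) corrects the statement there that a single family is born at $\mathrm{PD}^\ell_m$.

For a family born at $E_b$, put
$$\xi=\frac{E-E_b}{4-E_b},\qquad \rho=\tan\chi_0,\qquad b=4\gamma_0\rho=\frac{4\sin\pi\nu}{\sqrt3\,\sinh(\pi/\sqrt3)}\approx0.76667 .$$

**Theorem 4 (fans).** *Fix $\Xi>0$. For large $m$, each family below continues analytically over $E\ge E_b$, $|\xi|\le\Xi$. On this range, $\operatorname{tr}M$ equals the stated polynomial up to a uniform error $O(me^{-\sqrt3\pi m})$. Upper signs refer to odd labels. At $\mathrm{PD}^\ell$ we take the family symmetric about $\varphi=0$.*

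| family | polynomial | value at $\xi=1$ | estimate in [1] |
|---|---|---|---|
| $\mathrm{IS}^\ell$ | $(2\mp b\xi)^2$ | 1.521, 7.654 | 1.52, 7.55 |
| $\mathrm{PD}^\ell$ | $(2-b^2\xi^2)^2$ | 1.994 | 1.81 |
| $\mathrm{IS}^r$ | $4\mp b\xi$ | 3.233, 4.767 | 3.17, 4.87 |
| $\mathrm{PD}^r$ | $(2\mp b\xi)^2$ | 1.521, 7.654 | none |

Since $E=4$ corresponds to $\xi=1$ for every $m$, these are the seven fans. Rotational families have $\xi\le0$, so their fan points are extrapolations of the polynomials. The estimates in [1] came from the first few families only.

## IV. Perturbations to pendula: a quadratic and a quartic form

### A. Reduction to an energy surface

Use canonical coordinates $(h,s)$ on the pendulum phase plane. Here $s$ is the time elapsed since $\varphi=0$ along the pendulum of energy $h$. Fix $E_0\ne4$ and write $T=T(E_0)$. The variables
$$J=\int_{E_0}^hT(h)\,dh/T,\qquad\psi=sT/T(h)$$
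are also canonical. We have $h=E_0+J-(T'/2T)J^2+\cdots$, and $\psi=t$ on the reference pendulum.

Solve (1) for $J$ at energy $E_0+\eta$. Then $\mathcal K=-J$ is the Hamiltonian of the pair $(x,2v)$ with $\psi$ as time. Give $x,v$ weight one and $\eta$ weight two. Omitting terms of weight six and terms independent of $(x,v)$,
$$\mathcal K=e+\eta\mathcal K_2-\mathcal K_4,\qquad e=v^2+Qx^2,$$
$$\mathcal K_2=Q_Jx^2+\frac{T'}Te,\qquad\mathcal K_4=Rx^4+Q_Jx^2e+\frac{T'}{2T}e^2 .$$
Here $Q_J=Q_E+(T'/T)\,t\dot Q$, where $Q_E$ is the energy derivative at fixed $t$.

The full $\mathcal K$ is $T$-periodic in $\psi$ and is even separately in $\psi$, $x$ and $v$. Its half-period map $H$ and period map $P$ are therefore odd, and
$$P=\mathsf R H^{-1}\mathsf R H,\qquad \mathsf R(x,v)=(x,-v).\tag{7}$$

Evaluate $\mathcal K_2$ and $\mathcal K_4$ on a solution $y$ of (2). Since $\dot e=\dot Qy^2$, integration by parts gives
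$$\mathcal D(y)\equiv\int_0^{T/2}\mathcal K_2\,dt=\int_0^{T/2}Q_Ey^2\,dt+\tfrac12T'e_*,\tag{8}$$
$$\mathcal S(y)\equiv\int_0^{T/2}\mathcal K_4\,dt=\int_0^{T/2}(Ry^4+Q_Ey^2e)\,dt+\tfrac14T'e_*^2.\tag{9}$$
Over several consecutive half-periods, the corresponding integrals are sums of these forms applied to translates and reflections of $y$.

To first order, a change $\delta\mathcal K$ in the Hamiltonian gives
$$\frac d{dt}(\dot y\,\delta x-y\,\delta v)=\tfrac12(y\partial_x+\dot y\partial_v)\,\delta\mathcal K .$$
Hence the nonlinear orbit with initial data $a(y,\dot y)$ at energy $E_0+\eta$ ends at an angle that differs from that of $y$ by
$$\delta\theta=\frac{\eta\mathcal D-2a^2\mathcal S}{r^2}+O\big((|\eta|+a^2)^2\big).\tag{10}$$
Here $r$ is the final radius of $y$. In particular, the final angle of a linear solution has $E$-derivative $\mathcal D/r^2$.

### B. Signs for librational pendula

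Let $K,\mathsf E$ be the complete elliptic integrals of modulus $k$. Put $\mu=1-k^2$ and $\Lambda=dK/d(k^2)=(\mathsf E-\mu K)/(2\mu k^2)$. Then
$$T=2K/\sqrt3,\qquad T'=\Lambda/(2\sqrt3),\qquad Q_*=1+2\mu .$$
At $E=11/3$, where $\mu=1/12$, the standard values are
$$2.664<K<2.665,\qquad1.090<\mathsf E<1.091.\tag{11}$$

**Lemma 1.** *For $11/3\le E<4$, both $\mathcal D$ and $\mathcal S$ are positive on all nonzero real solutions.*

*Proof.* We work on $[0,T/2]$. Since $(e/Q)^{\textstyle\cdot}=-\dot Q\dot y^2/Q^2\ge0$,
$$y^2\le e/Q\le e_*/Q_* .$$
At fixed $t$, both $\varphi$ and $\dot\varphi=\sqrt{3E}\,\mathrm{cn}(\sqrt3t,k)$ increase with $E$. The first fact gives $Q_E\le0$. The second, together with $2Q=6-E+\dot\varphi^2/3$, gives $Q_E\ge-\frac12$. Differentiating $\int_0^{T/2}u\,dt=2\mathsf E/\sqrt3$ gives
$$\int_0^{T/2}|Q_E|\,dt=K/(4\sqrt3).$$
Thus (8) implies
$$4\sqrt3\,\mathcal D\ge e_*(\Lambda-K).\tag{12}$$

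For (9), complete the square and use $Q^2/4R\le(3+9u)/7$, which holds for $0\le u\le2$:
$$Ry^4+Q_Ey^2e\ \ge\ -\frac{Q_E^2e^2}{4R}\ \ge\ -\frac{e_*^2}{Q_*^2}\Big(\frac3{14}|Q_E|+\frac9{28}u\Big).$$
Integration yields
$$8\sqrt3\,Q_*^2\,\mathcal S\ge e_*^2\big[Q_*^2\Lambda-\tfrac17(3K+36\mathsf E)\big].\tag{13}$$

The integral representations show that $\mu K$ and $\mathsf E$ increase with $\mu$, while
$$2\mu\Lambda=\int_0^{\pi/2}\frac{\cos^2\vartheta\,d\vartheta}{\sqrt{1-k^2\sin^2\vartheta}}$$
decreases. For $\mu\le1/12$, (11) therefore gives $\mu K<0.223$, $\mathsf E<1.091$ and $\mu\Lambda>0.47$. So (12) is positive. The bracket in (13) exceeds
$$0.47(\mu^{-1}+4)-0.096\,\mu^{-1}-5.62\ \ge\ 0.748 .\qquad\blacksquare$$

### C. Signs for rotational pendula

Put $F(t)=\int_0^t dt/W$. Differentiating $t=\int d\varphi/\sqrt{3W}$ gives $Q_E=\frac12\dot QF$ and $T'=-F_*$. Integrating (8) and (9) by parts, we find
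$$\mathcal D=-\int_0^{T/2}\frac e{2W}\,dt,\qquad\mathcal S=\int_0^{T/2}\Big(Ry^4-\frac{e^2}{4W}\Big)dt.\tag{14}$$

**Lemma 2.** *Let $y\ne0$ be a real solution.*

*(a) $\mathcal D(y)<0$ for all $E>4$.*

*(b) For $4<E\le32/7$,*
$$\mathcal S(y)\le-\frac1{72}\int_0^{T/2}uy^4\,dt-\frac7{36}\big[y^3\dot y\big]_0^{T/2}.$$

*(c) If $4<E\le6$ is an even edge of order one, then $\mathcal S(y_e)<0$.*

*Proof.* Part (a) follows from (14).

For (b), we use $(e-\frac76Wy^2)^2\ge0$ and the identity $ey^2=\frac43Qy^4+\frac13(y^3\dot y)^{\textstyle\cdot}$. They give
$$Ry^4-\frac{e^2}{4W}\le\frac{49\varepsilon-28-2u}{144}\,y^4-\frac7{36}(y^3\dot y)^{\textstyle\cdot}.$$
Now use $\varepsilon\le4/7$.

In (c), $y=y_e$ decreases from $1$ to $0$ on $[0,T/2]$. Thus $\dot e=\dot Qy^2\ge\dot Q$. Since $e(0)=Q(0)$, we get $e\ge Q$. Also $W\le2Q$, because $\varepsilon\le2$. Consequently
$$\dot y^2\ge Q(1-y^2)\ge\tfrac16\dot\varphi^2(1-y^2),$$
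so $y\le\cos(\varphi/\sqrt6)$. By concavity of the sine,
$$1-y^2\ge\tfrac23\sin^2(\varphi/2)=(2-u)/3 .$$
This says $y^2\le Q/3$. Since $4R\le3$, it follows that $4Ry^4\le Qy^2$, strictly for $0<t<T/2$.

On the other hand, $e^2/W\ge e/2$. Moreover $\int e/2=\int Qy^2$, because $y\dot y$ vanishes at both ends. Hence $\mathcal S<0$. $\blacksquare$

## V. Pendulum stability transition energies

### A. The list of transitions: proof of Theorem 1

*Rotation.* By (10) and Lemma 2(a), $\Theta_e$ and $\Theta_o$ have negative $E$-derivatives. Since $1\le\dot\theta\le3$, each lies between $T/2$ and $3T/2$. Each therefore decreases from $\infty$ to $0$, and every order $m\ge1$ occurs once for each parity. The bounds $6$ and $32/7$ are proved in Appendix A.

*Libration.* We first show that $\Theta_e,\Theta_o>\pi/2$ for all $0<E<4$. With elliptic functions of argument $\sqrt3t$,
$$\mathcal L\,\mathrm{cn}=4k^2\mathrm{sn}^2\,\mathrm{cn},\qquad\mathcal L\,\mathrm{sn}=k^2(4\,\mathrm{sn}^2-3)\,\mathrm{sn}.$$
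Both functions $f$ satisfy $\int_0^{T/2}f\mathcal Lf\,dt>0$. This is clear for cn. For sn, the integral is a positive multiple of
$$\int_0^{\pi/2}\frac{\sin^2\vartheta\,(4\sin^2\vartheta-3)}{\sqrt{1-k^2\sin^2\vartheta}}\,d\vartheta .$$
The numerator has integral zero and changes sign once, from negative to positive. The remaining factor increases, so the integral is positive. Thus $-\mathcal L$ has a negative eigenvalue for each of the two mixed boundary conditions on $[0,T/2]$. Sturm's theorem gives the claim.

Next define $\tilde\theta$ by $\tan\tilde\theta=\sqrt Q\,y/\dot y$. It crosses multiples of $\pi/2$ together with $\theta$, and it satisfies
$$\dot{\tilde\theta}=\sqrt Q+\frac{\dot Q}{4Q}\sin2\tilde\theta .$$
By the Cauchy-Schwarz inequality, its gain over any half-period is at most
$$\sqrt{K(K+2\mathsf E)/3}+\tfrac14\ln(3/Q_*).$$
This bound increases with $E$, since $\Lambda\ge-d\mathsf E/d(k^2)>0$. At $E=11/3$, (11) shows that it is less than $2.32<3\pi/4$.

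For $E\le11/3$, then, $\pi/2<\Theta_{e,o}<\pi$, and the angle of $y_e$ at time $T$ lies in $(\pi,2\pi)$. Hence $-2<\Delta<0$ on this range. For $E\ge11/3$, Lemma 1 makes both $\Theta$'s increase with positive derivative, and they tend to $\infty$. Every order $m\ge2$ therefore occurs once for each parity.

*Ordering.* The Lamé eigenvalues satisfy [10]
$$(a_\nu^m-b_\nu^m)\,\nu(\nu-1)\cdots(\nu-m+1)>0$$
for noninteger $\nu>0$, $m\ge1$ and any modulus in $(0,1)$. The eigenfunction that is even about the origin belongs to $a_\nu^m$ for even $m$ and to $b_\nu^m$ for odd $m$. Since $0<\nu<1$, it always has the smaller eigenvalue.

Thus $\Theta_o<m\pi/2$ at an even edge of order $m$. The two edges are distinct, and the even one comes first as we approach $E=4$. At an edge, exactly one factor in $BC$ or $AD$ vanishes, and its zero is simple by (10). So $\Delta'\ne0$ there. The sign rule following (3) identifies the unstable intervals.

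Finally, $\Delta=2y_e(T)$. The angle of $y_e$ at time $T$ has nonzero derivative for $11/3\le E<4$ and for $E>4$. It equals $(m+\frac12)\pi$ at $E_{m,e}$, and its passage through $(m+1)\pi$ defines the simple zero $E_{m,z}$. This gives all the zeros and their ordering. $\blacksquare$

### B. Duality between librational and rotational bifurcations: proof of Theorem 2

*A common equation for both phases.* Let $\bar K,\bar{\mathsf E},q$ be the complete integrals and the nome for squared modulus $\mu=-\varepsilon/4$. Put $\lambda=\pi/2\bar K$ and $c_0=1-\bar{\mathsf E}/\bar K$. These are analytic at $\varepsilon=0$, with
$$\lambda=1+\tfrac{\varepsilon}{16}+\cdots,\qquad c_0=-\tfrac\varepsilon8+\cdots,\qquad q=-\tfrac\varepsilon{64}\big(1-\tfrac\varepsilon8+\cdots\big).$$
For $0<\mu<1$, we have the classical lattice sum
$$u=2c_0+2\lambda^2U,\qquad U=\sum_{n\in\mathbb Z}\operatorname{sech}^2(\zeta-nL),\qquad\zeta=\sqrt3\lambda t,\quad L=\ln\frac1{|q|}.\tag{15}$$
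Indeed, the two sides have the same periods and principal parts, and Legendre's relation fixes the constant.

In terms of $w=e^{-2\zeta}$, $p=q^2$ and $f_0(w)=4w/(1+w)^2$,
$$U=\sum_{n\ge0}f_0(wp^n)+\sum_{n\ge1}f_0(p^n/w).\tag{16}$$
Both sides of (15) are therefore analytic in $\varepsilon$ near zero, so (15) also holds in rotation. In both phases $T=L/(\sqrt3\lambda)$, and (2) becomes
$$y_{\zeta\zeta}+\big(\gamma^2+\tfrac23U\big)y=0,\qquad\gamma=\frac{\sqrt{1+2c_0}}{\sqrt3\lambda}=\gamma_0\big(1-\tfrac3{16}\varepsilon+\cdots\big).$$

*Floquet solutions in the imaginary direction.* Treat $\gamma$ and $p$ as independent parameters. Near the circle $|w|=\frac12$, the equation is analytic in $(\gamma,p)$. At $p=0$, its monodromy around this circle has the distinct eigenvalues $e^{\pm\pi\gamma}$. Hence for small $p$ there are solutions
$$y_\pm=e^{\pm i\omega\zeta}f_\pm(w),$$
depending analytically on $(\gamma,p)$, with $\omega=\gamma$ at $p=0$. The $f_\pm$ are Laurent series on $|p|<|w|<1$, normalized to have constant term one.

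This normalization determines the solutions. For real parameters, complex conjugation shows that $\omega$ is real and $y_-=\bar y_+$. The symmetry $\zeta\to L-\zeta$, which is $w\to p/w$, preserves constant terms. Therefore
$$y_+(L-\zeta)=e^{i\omega L}\,\overline{y_+(\zeta)} .$$
So the real part of $e^{-i\omega L/2}y_+$ is even about $L/2$, and its imaginary part is odd.

Matching at $w=\frac12$ gives $y_e=\operatorname{Re}(C_ey_+)$ and $y_o=\operatorname{Im}(C_oy_+)$, with $C_j\neq0$ analytic in $(\gamma,p)$. Write $C_j=|C_j|e^{i\phi_j/2}$ and $\sigma_j=(\omega L+\phi_j)/2$. The parities about $L/2$ and (3) then give
$$\Delta=2\,\frac{AD+BC}{AD-BC}=\frac{2\cos(\sigma_e+\sigma_o)}{\cos(\sigma_e-\sigma_o)}.$$
This is (4), with $\beta=(\phi_e+\phi_o)/2$ and $\chi=(\phi_e-\phi_o)/2$.

*The phases.* At $p=0$ the potential is $\frac23\operatorname{sech}^2\zeta$. Its connection formulas [6, §4] say that $\beta=\hat\beta(\gamma)$ and $\chi=\hat\chi(\gamma)$, up to a choice of branch. On the separatrix, $\dot\theta=1+u\sin^2\theta$ and $\int_0^\infty u\,dt=2/\sqrt3$. So the limits of $\Theta_j-T/2$ lie in $(0,2/\sqrt3)$, which identifies the principal branches as the ones that count zeros.

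Setting $\phi_z=\beta-\pi/2$, we conclude that for large $m$ the energy $E_{m,j}$ is determined on either side of $4$ by
$$\omega L+\phi_j=m\pi .\tag{17}$$
Since $p=O(\varepsilon^2)$, we have $\omega=\gamma+O(\varepsilon^2)$ and $\phi_j=\Phi_j(\gamma)+O(\varepsilon^2)$.

*Solving (17).* Write $L=\ln(64/|\varepsilon|)+l(\varepsilon)$, where $l=\varepsilon/8+\cdots$ is analytic. Set $\varepsilon=Xe^G$, $X=\pm d$ and $Y=X\ln d$. Subtracting $\gamma_0\ln(64/d)+\Phi_j(\gamma_0)=m\pi$ from (17) gives
$$\omega\,(l-G)+\frac{\omega-\gamma_0}\varepsilon\,e^G(X\ln64-Y)+\phi_j-\Phi_j(\gamma_0)=0 .$$
The left side is analytic in $(X,Y,G)$. At the origin it vanishes and has $G$-derivative $-\gamma_0$. The implicit function theorem gives (5), and linearization gives (6). $\blacksquare$

As an illustration, (5) and (6) give $\ln|\varepsilon|\approx-4.6659$ at $\mathrm{IS}^\ell_1$ and $-4.6881$ at $\mathrm{IS}^r_1$. The tables of [1] list $-4.6658$ and $-4.6680$. The latter appears to be a misprint, since the period $5.1055$ in the same row corresponds to $-4.688$.

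## VI. Features of periodic trajectories born at bifurcations

### A. Direction and slopes: proof of Theorem 3(a,b)

At an edge, the relevant solution $y$ starts and ends on coordinate axes of the $(x,v)$-plane over $[0,T/2]$. A nonlinear orbit that joins the same axes extends by reflection to a solution of $P(x,v)=(-1)^m(x,v)$. By (10), such orbits form an analytic family with
$$E-E_b=\frac{2\mathcal S(y)}{\mathcal D(y)}\,a^2+O(a^4).\tag{18}$$

Theorem 1 places every edge in a range where the two forms have the same sign:

- In libration, both are positive by Lemma 1.
- At $E^r_{1,e}$, both are negative by Lemma 2(a,c).
- At every other rotational edge, both are negative by Lemma 2(a,b), since the boundary term vanishes.

Thus the coefficient in (18) is always positive.

At an edge, $N^2-1$ has a one-dimensional kernel and $(\operatorname{tr}N^2)'\ne0$. The Crandall-Rabinowitz theorem [12] then shows that this family is the only nontrivial local branch of fixed points of $P^2$.

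Let $\Delta_{\rm new}=\operatorname{tr}DP$ along the family. By (7), the identities in (3) involving $A,B,C,D$ remain valid for $\Delta_{\rm new}$, with the entries of $DH$ in their place. The entry that vanishes at the edge is the $a$-derivative of the shooting function, a nonzero multiple of $a(\eta\mathcal D-2a^2\mathcal S+\cdots)$. To first order, this derivative is $\eta\mathcal D$ at $a=0$ and $-2\eta\mathcal D$ on (18). Therefore $\Delta_{\rm new}'=-2\Delta'$, the usual relation for a nondegenerate fork [14].

This gives the ratio $-2$ at IS bifurcations. At $\mathrm{PD}^r$, the parent has $\operatorname{tr}M=2+\Delta$ and the daughter has $\operatorname{tr}M=\Delta_{\rm new}^2$, with $\Delta=-2$ at the bifurcation. The ratio is therefore $8$. This proves (a).

At a zero of $\Delta$, the period matrices based at $0$ and at $T/2$ both have zero diagonal. So the solution even about $0$ vanishes at $T$, and the solution even about $T/2$ vanishes at $3T/2$. Apply (10) on $[0,T]$ and on $[T/2,3T/2]$, respectively. Lemmas 1 and 2 again give (18) with a positive coefficient; in rotation, the boundary terms telescope to zero. Reflection gives $P^2(x,v)=-(x,v)$, so both families have reduced period $4T$.

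Suppose the two families were related by symmetry. Then some nonzero solution of (2) would have definite parity about both a multiple of $T$ and an odd multiple of $T/2$. An odd power of $N$ would then have a real eigenvector, which is impossible because $N^2=-1$. This proves (b). $\blacksquare$

### B. Nonlinear stability of pendula: proof of Theorem 3(c)

Since $P$ is odd, it has no quadratic terms, and third-order resonance plays no role. The cubic part of $N^{-1}P$ is the Hamiltonian vector field of $-\int_0^T\mathcal K_4\,dt$.

Suppose $0<|\Delta|<2$. The first Birkhoff coefficient is then a nonzero multiple of the mean of $\int_0^T\mathcal K_4\,dt$ over an $N$-invariant ellipse. This mean is positive by Lemma 1 or negative by Lemma 2(b). In the second case, the boundary terms at $0$ and $T$ have equal means and cancel. Moser's twist theorem [13] gives invariant curves arbitrarily close to the origin.

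Suppose instead that $\Delta=0$. Up to fifth-order terms, $-P^2$ is the time-one flow of the quartic $-\int_0^{2T}\mathcal K_4\,dt$. This quartic is definite by the same lemmas, since the boundary terms again cancel. Its level curves are closed, and their frequency is proportional to the enclosed area. After rescaling, the small-twist form of Moser's theorem applies.

In the two outer windows, the mean over the ellipse is analytic in $E$. In the lowest window it is nonzero at $11/3$. In the highest window it is nonzero just above $E^r_{1,e}$, because the normalized ellipse collapses there onto the direction of $y_e$, and Lemma 2(c) applies. Its zeros in each window are therefore isolated. $\blacksquare$

### C. Three-rotor fans: proof of Theorem 4

*The half-period map.* Let $d=d_{m,j}$. Rescale $(x,v)$ by $\sqrt d$, and rescale $\varepsilon$ and $h-4$ by $d$. Keep the rescaled variables in bounded complex sets. We use $s$ as time. The Hamiltonian is then $E-h$, determined implicitly by (1).

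By (15) and (16),
$$u(h,s)=2\operatorname{sech}^2\sqrt3s+O(d)$$
uniformly for $-1\le\operatorname{Re}s\le\frac12\gamma_0\ln(1/d)+O(1)$ and $|\operatorname{Im}s|\le\frac12$. Cauchy's estimate bounds $\partial_hu$, so (1) can be solved for $h$ by contraction. In rescaled variables, the Hamiltonian is
$$v^2+(1+2\operatorname{sech}^2\sqrt3s)\,x^2+O(d).$$
The linear part has a uniformly bounded propagator. Gronwall's inequality therefore bounds the deviation from the linear solution by $O(d\ln d)$ on this time interval.

Define $z\in\mathbb C$, a real-linear function of the initial data, by requiring that the linear solution satisfy
$$y-i\dot y=z\,e^{i(s+\beta_0/2)}+o(1),\qquad s\to\infty .$$
The axes $v=0$ and $x=0$ become the lines through $e^{i\chi_0/2}$ and $ie^{-i\chi_0/2}$. In the original units, $h-4=\varepsilon-|z|^2+O(d^2\ln d)$ when $s$ is within $O(1)$ of $\frac12\gamma_0\ln(1/d)$. The half-period ends at
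$$s=\tfrac12T(h)=\tfrac12\gamma_0\ln\frac{64}{|h-4|}+O(d\ln d).$$
As long as $(\varepsilon-|z|^2)/d$ stays away from zero, $H$ is therefore approximated by
$$z\mapsto x-iv=e^{i\Omega/2}z,\qquad\Omega=\gamma_0\ln\frac{64}{\big|\varepsilon-|z|^2\big|}+\beta_0.\tag{19}$$
The error in rescaled variables is $O(d\ln d)$. By Cauchy's estimates, the same bound holds for any fixed number of derivatives.

*The return map.* On the final section, $\mathsf R$ is complex conjugation. On the initial section it is $z\mapsto i\rho z+\bar z\sec\chi_0$, as one checks on the two axes. By (7), $P$ is approximated in the same sense by
$$z\mapsto S(e^{i\Omega}z),\qquad Sz=z\sec\chi_0+i\rho\bar z.\tag{20}$$
This is the map of [7–9] with explicit constants. Put
$$n_+=e^{-i\chi_0/2},\quad n_+'=e^{i\chi_0/2},\quad n_-=ie^{i\chi_0/2},\quad n_-'=ie^{-i\chi_0/2}.$$
Direct substitution gives
$$Sn_\pm=n_\pm',\qquad S(in_\pm)=(i\pm2\rho)\,n_\pm'.\tag{21}$$

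*Continuation of the families.* For the limiting maps, the shooting conditions of §VI A read
$$\Omega=m\pi-\chi_0,\qquad\Omega=m\pi+\chi_0,\qquad\Omega=(m+\tfrac12)\pi$$
for $j=e,o,z$, respectively. Each says that $\big|\varepsilon-|z|^2\big|=d$.

By oddness, the true shooting angle is analytic in $|z|^2$, including at $z=0$. Its derivative with respect to the rescaled $|z|^2$ is bounded away from zero. The implicit function theorem therefore continues the family over the whole range $|\xi|\le\Xi$, with
$$|z|^2=(E-E_b)\,[1+O(d\ln d)].$$

*Traces.* Use radial and tangential unit vectors at each point of the orbit. The twist in (20) contributes a shear of size
$$2|z|^2\,\frac{\partial\Omega}{\partial|z|^2}=\frac{2\gamma_0|z|^2}{\varepsilon-|z|^2}=-2\gamma_0\xi+O(d\ln d).$$
By (21), one passage whose image under the twist lies along $n_\pm$ has limiting derivative
$$M_\pm=\begin{pmatrix}1&\pm2\rho\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-2\gamma_0\xi&1\end{pmatrix}.$$
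Even edges use $M_+$ and odd edges use $M_-$. Hence
$$(-1)^m\Delta_{\rm new}=2\mp b\xi+O(d\ln d).$$
The $\mathrm{IS}^r$ orbits close after one passage, so $\operatorname{tr}M=2+\Delta_{\rm new}$. The $\mathrm{IS}^\ell$ and $\mathrm{PD}^r$ orbits close after two, so $\operatorname{tr}M=\Delta_{\rm new}^2$.

The $\mathrm{PD}^\ell$ orbit alternates between $M_-$ and $M_+$, and $\operatorname{tr}(M_+M_-)=2-b^2\xi^2$. It closes after four passages, so its $\operatorname{tr}M$ tends to $(2-b^2\xi^2)^2$. Since $|d\ln d|=O(me^{-\sqrt3\pi m})$, the theorem follows. $\blacksquare$

The polynomials also describe the families beyond the fan points. For example, the stable $\mathrm{IS}^\ell$ families touch $\operatorname{tr}M=0$ at $\xi=2/b$ and lose stability at $\xi=4/b$. For $\mathrm{IS}^\ell_1$, the second value gives $E\approx4.04$, as found in [1].

## VII. Discussion

1. We have not determined the stability of the second family in Theorem 3(b). It was not among the orbits examined in [1] in support of global chaos for $5.33\lesssim E\lesssim5.6$. Our results do not decide that conjecture.

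2. Theorem 3(c) gives invariant tori around pendula at energies arbitrarily close to $4$, on both sides. The stability of the separatrix itself is a different question. It is tied to the existence of invariant circles of (20), as discussed in [9].

3. Formulas (8)–(10) use little beyond reflection symmetry and reversibility. Estimates like those in Lemma 1 may therefore settle the direction of every bifurcation of the Hénon-Heiles A orbit.

4. Theorem 2 is local in energy. It would be useful to know whether the series $G_j$ already converge at the first dual pair, as the comparison with [1] suggests.

## Appendix A: Locating the first two rotational edges

Suppose $f>0$ on $(0,T/2)$, that $\mathcal Lf\le0$, and that $\mathcal Lf\not\equiv0$. Suppose also that $f(0)=\dot f(T/2)=0$. Pairing with the positive ground state shows that the lowest eigenvalue of $-\mathcal L$ with these boundary conditions is positive. Hence $\Theta_o<\pi/2$. With the conditions $\dot f(0)=f(T/2)=0$, the same argument gives $\Theta_e<\pi/2$.

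Along a pendulum,
$$\dot u^2=3u(2-u)W,\qquad\ddot u=3\varepsilon+(12-3\varepsilon)u-9u^2 .$$
For any smooth function $Z(u)$, it follows that
$$\frac{\mathcal L[Z\sin\frac\varphi2]}{\sin\frac\varphi2}=\dot u^2Z_{uu}+(\ddot u-3uW)Z_u+\big(1-\tfrac34\varepsilon-2u\big)Z,$$
$$\frac{\mathcal L[Z\cos\frac\varphi2]}{\cos\frac\varphi2}=\dot u^2Z_{uu}+\big(\ddot u+3(2-u)W\big)Z_u+\big(4-\tfrac34\varepsilon-2u\big)Z .$$

At $\varepsilon=4/7$, take $Z=2+1/Q$ in the first formula. The right side is
$$-\frac{u}{7Q^3}\big[7u(2u-1)^2+97u^2-112u+34\big]\le0,$$
since $112^2<4\cdot97\cdot34$. Thus $\Theta_o<\pi/2$ at $E=32/7$.

At $\varepsilon=2$, take $Z=Q^{-1/6}$ in the second formula. The right side is
$$-\frac{4u^2-5u+3}{6\,Q^{7/6}}<0 .$$
Thus $\Theta_e<\pi/2$ at $E=6$. Since both angles decrease with $E$, we obtain $E^r_{1,o}<32/7$ and $E^r_{1,e}<6$.
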